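# Shortest-path routing in almost all graphs with one interval per edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interval routing scheme labels the vertices of a graph cyclically and describes the destinations served by each edge as a union of intervals. Gavoille and Peleg proved in 1998 that two intervals per edge suffice for shortest-path routing in almost all graphs, leaving open whether one interval is enough. We show that it is. More precisely, for fixed $p$ the random graph $G(n,p)$ needs exactly one interval per edge if $p>(3-\sqrt5)/2$, and exactly two if $p<(3-\sqrt5)/2$. We also determine the optimal size of unrestricted shortest-path routing tables for almost all graphs. When labels and port numbers may be chosen freely, it is $(1/2+o(1))n$ bits per vertex.

## 1. Introduction

To forward a message, a vertex of a network must translate the name of the destination into one of its outgoing edges. A table with one entry per destination takes up to $n\log_2 n$ bits. Much of this space can be saved if destinations that use the same edge are given consecutive names.

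*Interval routing* [SK85, LT87] makes this idea precise. The vertices are labelled by the elements of $\mathbb Z_n$, and each vertex attaches some cyclic intervals to each of its edges. A message leaves along the edge whose intervals contain its destination. The *compactness* $\kappa(G)$ is the least number of intervals per edge with which all messages can be sent along shortest paths, minimized over all labellings.

The largest compactness of an $n$-vertex graph is $n/4+o(n)$ [GP99], but typical graphs behave far better. Gavoille and Peleg [GP01] showed that almost all graphs have compactness at most 2. They also showed that two intervals are necessary if the labels are assigned at random, and that carefully chosen labels leave only $O(\log^3 n)$ edges per vertex with more than one interval. Whether the compactness of almost all graphs is 1 or 2 remained open. In this paper we answer this question.

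### 1.1. Our results

We work with the random graph $G(n,p)$ for fixed $0<p<1$, and put
$$q:=1-p,\qquad p^*:=\frac{3-\sqrt5}{2}=0.381\ldots$$
Note that $p>p^*$ if and only if $p>q^2$. An event holds *whp* if its probability tends to 1, and it holds for *almost all graphs* if it holds whp for $p=1/2$. Table 1 lists our results.

| Quantity | Graph | Value whp | Reference |
|---|---|---|---|
| compactness | $G(n,p)$, $p>p^*$ | $1$ | Th. 1 |
| compactness | $G(n,p)$, $p<p^*$ | $2$ | Th. 3 |
| bits per vertex, neighbours known | $G(n,p)$, $p>p^*$ | $O(\log n)$ | Cor. 2 |
| bits per vertex, neighbours unknown | $G(n,1/2)$ | $(1/2+o(1))n$ | Th. 4, 5 |

*Table 1. Cost of shortest-path routing when the labels may be permuted.*

*Interval routing.* Above the threshold we find a labelling for which a very simple rule is optimal: forward to the neighbour whose label is cyclically closest to the destination. The labelling has two properties, for some $k=\Theta(\log n)$. Vertices whose labels differ by at most $k$ are adjacent, and every vertex has a neighbour among any $2k+1$ consecutive labels. Roughly, the first property requires $np^k\gg1$ and the second $nq^{2k}\ll1$. These conditions are compatible when $p>q^2$. Below the threshold, we show that the same conflict rules out every scheme with one interval per edge.

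The proof of Theorem 1 does not give an efficient algorithm for finding the labelling, and we do not treat the single value $p=p^*$.

*Routing tables.* Even if a vertex does not know its neighbours, $n/2+o(n)$ bits suffice for shortest-path routing in almost all graphs. This is half the length of its row in the adjacency matrix. The tables can be built in polynomial time, and the constant $1/2$ cannot be improved even with labels of $o(n)$ bits.

### 1.2. Comparison with previous results

Flammini, van Leeuwen and Marchetti-Spaccamela [FLM98] studied interval routing on random graphs and proved strong lower bounds for certain $p=o(1)$. For dense random graphs, the closest work is [GP01], described above.

Buhrman, Hoepman and Vitányi [BHV99] studied table sizes for almost all graphs. With unknown neighbours and free choice of labels and ports, they bounded the total size between $n^2/32$ and $3n^2$, up to lower-order terms. They proved a lower bound of $n^2/2$ when the labels may not be changed. Gavoille and Peleg [GP01] reduced the upper bound to $n+O(\log^4n)$ bits per vertex. Theorems 4 and 5 improve both sides and show that the total is $(1/2+o(1))n^2$.

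For known neighbours and permuted labels, [BHV99] gives an upper bound of $3n$ bits per vertex and marks the lower bound as open. By Corollary 2, a vertex in this model needs to store nothing except $n$.

### 1.3. Further related work

We refer to [Gav00] for a survey of interval routing. The first property of our labelling says that the graph contains the $k$th power of a Hamilton cycle. Riordan [Rio00] developed a second moment method for such spanning subgraphs; see also [KO12, MPPS25]. Our Lemma 3.2 uses his approach of summing over the components of a common subgraph.

Riordan controls the variance by fixing the number of edges. We instead plant the subgraph and slightly lower the remaining edge probability, a device also used in the study of planted matchings and spanning trees [AALRS26]. The additional difficulty here is the second property of the labelling. For our choice of $k$, a fixed labelling can violate it polynomially many times in expectation. Nevertheless, we must control the probability that it holds up to a factor $1+o(1)$.

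### 1.4. Outline of this paper

Section 2 contains definitions, probabilistic tools and the routing rule. Sections 3 and 4 treat the two sides of the threshold. Section 5, which can be read independently, deals with general routing tables.

## 2. Preliminaries

Let $G=(V,E)$ be a connected graph on $n$ vertices, and let $N(u)$ be the neighbourhood of $u$. An *ordering* is a bijection $\sigma\colon\mathbb Z_n\to V$, and an *interval* is a set of the form $\{\sigma(i),\sigma(i+1),\dots,\sigma(i+j)\}$.

A *shortest-path interval routing scheme* consists of an ordering and of sets $I(u,v)\subseteq V$ for $u\in V$ and $v\in N(u)$. For each $u$, these sets must be pairwise disjoint and cover $V\setminus\{u\}$, and
$$\operatorname{dist}(v,w)=\operatorname{dist}(u,w)-1\quad\text{for all } w\in I(u,v)\setminus\{u\}.\tag{1}$$
In particular, $I(u,v)$ contains $v$ and no other neighbour of $u$. The compactness $\kappa(G)$ is the least $j$ for which there is a scheme in which every $I(u,v)$ is a union of at most $j$ intervals.

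A scheme is *strict* if $u\notin I(u,v)$ for all $u,v$. Our constructions are strict, and our lower bound does not assume strictness.

We always assume that $n$ is large. Implicit constants may depend on $p$, and $\tilde O$ hides powers of $\log n$. Besides the Chernoff–Hoeffding bounds and the bounded differences inequality (see [AS16]), we use two correlation inequalities.

Let $(B_a)$ be a finite family of events in a product probability space. Suppose that each $B_a$ is determined by a set of coordinates, called its *support*. Write $a\sim b$ if $a\ne b$ and the two supports intersect, and let $D$ be the event that no $B_a$ occurs.

**Local lemma** (Erdős and Lovász; see [AS16, Lemma 5.1.1]). If numbers $x_a\in[0,1)$ satisfy $\mathbb P(B_a)\le x_a\prod_{b\sim a}(1-x_b)$ for all $a$, then $\mathbb P(D)\ge\prod_a(1-x_a)$.

**Suen's inequality** (in the form of [Jan98, Theorem 2]). Put
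$$\Lambda:=\sum_a\mathbb P(B_a),\qquad \Delta:=\sum_{\{a,b\}:\,a\sim b}\mathbb P(B_a\cap B_b),\qquad \theta:=\max_a\sum_{b\sim a}\mathbb P(B_b).$$
Then $\mathbb P(D)\le\exp(-\Lambda+\Delta e^{2\theta})$.

For $1\le k<n/2$ and an ordering $\sigma$, define
$$H_\sigma:=\big\{\{\sigma(i),\sigma(i+j)\}: i\in\mathbb Z_n,\ 1\le j\le k\big\}.$$
We call $\sigma$ *$k$-good* if $H_\sigma\subseteq E$ and every vertex has a neighbour in every interval of $2k+1$ vertices.

The *closest-neighbour rule* forwards a message for $w$ to the neighbour of the current vertex at the smallest cyclic distance from $w$. Ties are broken in favour of the neighbour preceding $w$.

**Lemma 2.1.** *For a $k$-good ordering, the closest-neighbour rule is a strict shortest-path interval routing scheme with one interval per edge.*

*Proof.* Fix $u$. The vertices directly before and after $u$ are adjacent to it, so $u$ lies alone between two consecutive neighbours, and we leave it unassigned. Between any other two consecutive neighbours $v,v'$, the rule assigns an initial segment to $v$ and the rest to $v'$. Hence every $I(u,v)$ is an interval avoiding $u$.

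If $w\in N(u)$, the rule selects $w$ itself. Otherwise, $u$ has a neighbour in the interval of $2k+1$ vertices centred at $w$. The selected neighbour $v$ is therefore within cyclic distance $k$ of $w$, so $\{v,w\}\in H_\sigma\subseteq E$. In both cases (1) holds. ∎

## 3. One interval above the threshold

This section contains our main result.

**Theorem 1.** *Let $p^*<p<1$ be fixed. Then whp $G=G(n,p)$ has a $k$-good ordering for some $k=\Theta(\log n)$, and hence $\kappa(G)=1$. In particular, almost all graphs have compactness 1.*

The closest-neighbour rule uses only $n$ and the labels of the neighbours and of the destination. This gives the following consequence.

**Corollary 2.** *Let $p^*<p<1$ be fixed, and suppose that each vertex knows the labels of its neighbours and the edges leading to them. Then whp $G(n,p)$ can be labelled by $1,\dots,n$ so that $O(\log n)$ bits per vertex suffice for shortest-path routing.*

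Since $p>q^2$, there is a constant $c$ with
$$\frac1{2\ln(1/q)}<c<\frac1{\ln(1/p)}.$$
Put $k:=\lfloor c\ln n\rfloor$. For some constant $0<\delta<1$ we then have
$$p^{-k}\le n^{1-\delta}\qquad\text{and}\qquad q^{2k}\le n^{-1-\delta}.\tag{2}$$
Throughout the section we use the notation
$$\rho:=q/p,\qquad \beta:=pq^{2k+1},\qquad \mu:=n^2\beta,\qquad \eta:=n^{-\delta/2}.$$
By (2) we have $n\beta\le n^{-\delta}$.

The proof applies the second moment method to a weighted count of $k$-good orderings. It rests on one estimate for each of the two conditions in their definition.

### 3.1. Avoiding long gaps

For an ordering $\sigma$ and $i\in\mathbb Z_n$, let $W_{\sigma,i}:=\{\sigma(i),\dots,\sigma(i+2k+1)\}$. For $u\notin W_{\sigma,i}$, the *gap event* $B_{\sigma,u,i}$ states that $u$ is adjacent to $\sigma(i)$ and to no other vertex of $W_{\sigma,i}$. We call $u$ its *centre*. Its support consists of the $2k+2$ pairs between $u$ and $W_{\sigma,i}$. Let $D_\sigma$ be the event that no gap event of $\sigma$ occurs.

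We observe that
$$\text{if } H_\sigma\subseteq E \text{ and } D_\sigma \text{ holds, then } \sigma \text{ is } k\text{-good.}\tag{3}$$
Indeed, suppose that $u$ has no neighbour in some interval of $2k+1$ vertices, and extend this interval to a maximal interval disjoint from $N(u)$. The extended interval avoids $u$, because the vertices directly before and after $u$ lie in $N(u)$. It is preceded by a neighbour $\sigma(i)$, so $B_{\sigma,u,i}$ occurs.

For a set $F$ of pairs, let $\mathbb P_{F,r}$ be the distribution in which all pairs in $F$ are edges and every other pair is, independently, a *non-edge* with probability $r$.

**Lemma 3.1.** *For all orderings $\sigma,\tau$ and all $r$ with $|r-q|\le k^2/n$, we have*

*(i) $\mathbb P_{H_\sigma,r}(D_\sigma)\ge\exp(-\mu-\eta)$,*

*(ii) $\mathbb P_{H_\sigma\cup H_\tau,r}(D_\sigma\cap D_\tau)\le\exp\big(-2\mu+\eta+\eta|H_\sigma\cap H_\tau|\big)$.*

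*Proof.* We first consider any measure $\mathbb P_{F,r}$ with $|F|\le2nk$. Every gap event has probability at most $r^{2k+1}=O(\beta)$. If its support avoids $F$, its probability is
$$(1-r)r^{2k+1}=\beta\big(1+\tilde O(1/n)\big).$$
Each ordering has $n(n-2k-2)$ gap events, and each pair lies in the support of at most $2(2k+2)$ of them. So only $\tilde O(n)$ supports meet $F$, and
$$\sum_{u,i}\mathbb P_{F,r}(B_{\sigma,u,i})=\mu+\tilde O(n\beta)=\mu+\tilde O(n^{-\delta}).\tag{4}$$
Moreover, among the gap events of $\sigma$ and $\tau$, each support intersects at most $d=O(k^2)$ others.

(i) Index the gap events of $\sigma$ by $a$. Put $\gamma:=4dr^{2k+1}=\tilde O(\beta)$ and $x_a:=(1+\gamma)\mathbb P_{H_\sigma,r}(B_a)$. Then $x_a\le2r^{2k+1}$, so
$$\prod_{b\sim a}(1-x_b)\ge1-\gamma/2\ge\frac1{1+\gamma},$$
and the local lemma applies. Using $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$ together with (4), we get
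$$-\ln\mathbb P_{H_\sigma,r}(D_\sigma)\le\big(1+\tilde O(\beta)\big)\big(\mu+\tilde O(n^{-\delta})\big).$$
Since $\mu\beta=(n\beta)^2\le n^{-2\delta}$, the right-hand side is at most $\mu+\eta$.

(ii) We apply Suen's inequality to the gap events of $\sigma$ and of $\tau$, indexing the two families separately even if $\sigma=\tau$. By (4) we have $\Lambda=2\mu+\tilde O(n^{-\delta})$. Also $\theta=\tilde O(\beta)=o(1)$.

To bound $\Delta$, note that there are $\tilde O(n^2)$ pairs of events with intersecting supports. Supports with different centres share at most one pair, so the following three cases are exhaustive.

*Case 1: the supports share at most four pairs.* The two events together require at least $4k-2$ non-edges, so their joint probability is $O(\beta^2)$. The total contribution is $\tilde O(n^2\beta^2)=\tilde O(n^{-2\delta})$.

*Case 2: the events belong to the same family and have the same centre.* Say they are $B_{\sigma,u,i}$ and $B_{\sigma,u,i+j}$ with $1\le j\le2k+1$. The first forbids the edge $\{u,\sigma(i+j)\}$ and the second requires it. The contribution is zero.

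*Case 3: the events are $B_{\sigma,u,i}$ and $B_{\tau,u,j}$ with $|W_{\sigma,i}\cap W_{\tau,j}|\ge5$.* Split each of the two sets into two halves of $k+1$ consecutive vertices. Two of the common vertices lie in the same half in both orderings, so they form a pair in $H_\sigma\cap H_\tau$. Given this pair, there are $O(k^2)$ choices for $(i,j)$ and at most $n$ choices for $u$. Each joint probability is $O(\beta)$, so the contribution is $\tilde O(n^{-\delta})\,|H_\sigma\cap H_\tau|$.

Thus $\Delta e^{2\theta}=\tilde O(n^{-\delta})\,(1+|H_\sigma\cap H_\tau|)$, and (ii) follows. ∎

### 3.2. The overlap of two orderings

Next we bound an exponential moment of the overlap appearing in Lemma 3.1.

**Lemma 3.2.** *Let $t:=e^{2\eta}/p$. If $\sigma$ is fixed and $\tau$ is a uniformly random ordering, then*
$$\mathbb E_\tau\, t^{|H_\sigma\cap H_\tau|}\le\exp\big(2\rho k^2+o(1)\big).$$

*Proof.* Expanding $t=1+(t-1)$ gives
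$$\mathbb E_\tau\, t^{|H_\sigma\cap H_\tau|}=\sum_{F\subseteq H_\sigma}(t-1)^{|F|}\,\mathbb P(F\subseteq H_\tau).$$
We view $F$ as a graph without isolated vertices and write $v(F)$ for its number of vertices.

Suppose that the components of $F$ have $v_1,\dots,v_m$ vertices, with sum $v$. To place a component inside $H_\tau$, we have at most $n$ positions for its first vertex. Following a spanning tree, we have at most $2k$ positions for each further vertex. Hence
$$\mathbb P(F\subseteq H_\tau)\le\frac{n^v}{n(n-1)\cdots(n-v+1)}\prod_{j=1}^m\Big(\frac{2k}n\Big)^{v_j-1}.$$
The first factor is $1+o(1)$ uniformly for $v\le n^{1/3}$. It is always at most $e^v$, and so it is at most $e^{-n^{1/3}}e^{2v}$ for $v>n^{1/3}$.

For $z\in\{1,e^2\}$, define
$$\Phi(z):=\sum_{\substack{\emptyset\ne C\subseteq H_\sigma\\ C\text{ connected}}}(t-1)^{|C|}z^{v(C)}\Big(\frac{2k}n\Big)^{v(C)-1}.$$
Every $F$ is determined by its set of components. Using $1+x\le e^x$, we obtain
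$$\mathbb E_\tau\, t^{|H_\sigma\cap H_\tau|}\le(1+o(1))\,e^{\Phi(1)}+e^{-n^{1/3}}e^{\Phi(e^2)}.\tag{5}$$

The $nk$ single edges contribute exactly $2k^2(t-1)z^2$ to $\Phi(z)$. We show that all other terms together contribute $o(1)$.

Let $U$ be a set of $v\ge3$ vertices inducing a connected subgraph of $H_\sigma$, with $e(U)$ edges. Consider the $v$ steps between cyclically consecutive elements of $U$. At most one step is longer than $k$, since two such steps would disconnect $U$. So there are at most $nk^{v-1}$ such sets. For each of them, the sum of $(t-1)^{|C|}$ over all $C$ with vertex set $U$ is at most $t^{e(U)}$.

If $v<n/k$, then one step is longer than $k$. List $U$ starting after this step. The $j$th vertex has at most $\min\{j-1,k\}$ earlier neighbours in $H_\sigma$, so $e(U)\le1+k(v-2)$. By (2) we have $t^k\le2n^{1-\delta}$. The terms with $v$ vertices therefore contribute at most
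$$nk^{v-1}z^v\Big(\frac{2k}n\Big)^{v-1}t^{1+k(v-2)}\le2k^2tz^2\big(4k^2zn^{-\delta}\big)^{v-2}.\tag{6}$$
The sum of these bounds over $v\ge3$ is $\tilde O(n^{-\delta})$.

If $v\ge n/k$, we use $e(U)\le kv$ instead. This multiplies (6) by at most $t^{2k}\le4n^2$, and the sum over $v\ge n/k$ is still $o(1)$.

It follows that $\Phi(1)=2k^2(t-1)+o(1)=2\rho k^2+o(1)$ and $\Phi(e^2)=O(k^2)$. Substituting into (5) proves the lemma. ∎

### 3.3. The second moment

The factor $e^{2\rho k^2}$ in Lemma 3.2 is too large for an unweighted count of orderings. We choose weights that cancel it.

*Proof of Theorem 1.* Let $\mathbb P$ be the distribution of $G(n,p)$. Put
$$M:=nk,\qquad \xi:=M\Big/\binom n2=\frac{2k}{n-1},\qquad r:=q(1+\xi),$$
and define
$$Z_\sigma(G):=\frac{\mathbb P_{H_\sigma,r}(G)}{\mathbb P(G)}\,\mathbf 1_{D_\sigma}(G),\qquad Z:=\frac1{n!}\sum_\sigma Z_\sigma.$$
If $Z_\sigma(G)>0$, then $\sigma$ is $k$-good by (3). By Lemma 2.1, it thus suffices to show that $Z>0$ whp. Lemma 3.1(i) gives
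$$\mathbb EZ\ge e^{-\mu-\eta}.\tag{7}$$

Fix $\sigma,\tau$ and let $S:=|H_\sigma\cap H_\tau|$. Then $\mathbb E[Z_\sigma Z_\tau]$ is the sum of
$$\frac{\mathbb P_{H_\sigma,r}(G)\,\mathbb P_{H_\tau,r}(G)}{\mathbb P(G)}$$
over all $G\in D_\sigma\cap D_\tau$. This weight is a product over all pairs of vertices, with the following factors.

| The pair lies in | Factor for an edge | Factor for a non-edge | Sum |
|---|---|---|---|
| both $H_\sigma$ and $H_\tau$ | $1/p$ | $0$ | $1/p$ |
| exactly one of them | $(1-r)/p$ | $0$ | $1-\rho\xi$ |
| neither | $(1-r)^2/p$ | $r^2/q$ | $1+\rho\xi^2$ |

Normalizing each factor by the last column, we find
$$\mathbb E[Z_\sigma Z_\tau]=K\cdot\mathbb P_{H_\sigma\cup H_\tau,r'}(D_\sigma\cap D_\tau),$$
where $r':=q(1+\xi)^2/(1+\rho\xi^2)=q+O(k/n)$ and
$$K:=p^{-S}(1-\rho\xi)^{2(M-S)}(1+\rho\xi^2)^{\binom n2-2M+S}.$$
Since $\xi^2\binom n2=\xi M\ge2k^2$ and $2\rho\xi\le\eta$, we have
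$$K\le p^{-S}\exp\big(-2\rho\xi(M-S)+\rho\xi M\big)\le(e^\eta/p)^S\,e^{-2\rho k^2}.$$
Lemma 3.1(ii), applied with $r'$, now yields
$$\mathbb E[Z_\sigma Z_\tau]\le t^S\exp(-2\mu-2\rho k^2+\eta).$$
Averaging over $\sigma$ and $\tau$ and applying Lemma 3.2, we get $\mathbb EZ^2\le e^{-2\mu+o(1)}$. By (7) and the Cauchy–Schwarz inequality,
$$\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge1-o(1).\qquad∎$$

## 4. Two intervals below the threshold

We now show that the constant $p^*$ in Theorem 1 is best possible.

**Theorem 3.** *Let $0<p<p^*$ be fixed. Then whp $\kappa(G(n,p))=2$.*

The upper bound holds at every constant density and needs no choice of labels. For $p=1/2$ it is due to Gavoille and Peleg [GP01]. We include a short proof for all $p$.

**Lemma 4.1.** *Fix $0<p<1$ and an ordering. Then whp $G(n,p)$ has a strict shortest-path interval routing scheme with this ordering and at most two intervals per edge.*

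*Proof.* Choose an integer $\ell$ with $q^\ell<p$. Fix $u$, reveal its neighbourhood, and list the other vertices in order, starting after $u$. Cut every maximal run of non-neighbours into *pieces* of length $\ell$, allowing the last piece of a run to be shorter. Let $X$ be the number of pieces.

A given vertex is a neighbour followed by at least $j\ell+1$ non-neighbours with probability at most $pq^{j\ell+1}$. A run at the start of the list has expected length $O(1)$. Hence
$$\mathbb EX\le n\sum_{j\ge0}pq^{j\ell+1}+O(1)=np\cdot\frac q{1-q^\ell}+O(1).$$
By the choice of $\ell$, the fraction is less than 1. Changing one adjacency of $u$ changes $\deg(u)-X$ by $O(1)$. So, by the bounded differences inequality, there is a constant $\varepsilon>0$ such that $\deg(u)-X\ge\varepsilon n$ with probability $1-e^{-\Omega(n)}$.

Assume this, and process the pieces one at a time. For each piece, reveal its edges to $N(u)$ and assign it to a previously unused neighbour of $u$ that is adjacent to the whole piece. At least $\varepsilon n$ neighbours are unused. The pieces are disjoint, so none of these edges has been revealed before. Each step therefore fails with probability at most $(1-p^\ell)^{\varepsilon n}$.

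If no step fails, let $I(u,v)$ consist of $v$ and the piece assigned to it, if any. These sets satisfy (1). A union bound over all pieces and all $u$ finishes the proof. ∎

*Proof of Theorem 3.* It remains to show that whp $\kappa(G)>1$. Since $p<q^2$, there is a constant $c$ with $2/\ln(1/p)<c<1/\ln(1/q)$. Put $g:=\lfloor c\ln n\rfloor$. For some constant $\delta>0$ we have
$$nq^g\ge n^\delta\qquad\text{and}\qquad np^{g/2}\le n^{-\delta}.$$

For an ordering $\sigma$, let $R_i$ be the largest $j\in\{0,\dots,g\}$ such that $\sigma(i)$ is adjacent to all of $\sigma(i+1),\dots,\sigma(i+j)$. Define $L_i$ in the same way using $\sigma(i-1),\dots,\sigma(i-j)$.

**Claim 1.** Whp every ordering satisfies $\sum_iR_i<gn/2$ and $\sum_iL_i<gn/2$.

*Proof of Claim 1.* Reversing the ordering exchanges the two sums, so we consider only the first. An ordering together with prescribed values $R_i$ specifies $\sum_iR_i$ distinct edges. The probability of a violation is therefore at most
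$$n!\,(g+1)^n\,p^{gn/2}\le\big((g+1)n^{-\delta}\big)^n=o(1).$$

**Claim 2.** Whp the following holds for every set $W$ of $g$ vertices and all distinct $v,v'\notin W$. Some vertex $u\notin W\cup\{v,v'\}$ is adjacent to $v$ and $v'$ and to no vertex of $W$.

*Proof of Claim 2.* By a union bound, the probability of failure is at most
$$n^{g+2}\exp\big(-(n-g-2)p^2q^g\big)=\exp\big(O(\log^2n)-\Omega(n^\delta)\big)=o(1).$$

Assume that both claims hold. By Claim 2, any two vertices have a common neighbour, so $G$ has diameter at most 2. Suppose that $G$ has a scheme with ordering $\sigma$ and one interval per edge.

Fix $i$ and take $u$ from Claim 2 for
$$v=\sigma(i),\qquad W=\{\sigma(i+1),\dots,\sigma(i+g)\},\qquad v'=\sigma(i+g+1).$$
Let $w=\sigma(i+j)\in W$, and let $x$ be the neighbour of $u$ with $w\in I(u,x)$. The interval $I(u,x)$ also contains $x\notin W$. It therefore contains all of $\sigma(i),\dots,\sigma(i+j)$ or all of $\sigma(i+j),\dots,\sigma(i+g+1)$.

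In the first case $x=v$, because $I(u,x)$ contains only one neighbour of $u$. The vertices $\sigma(i+1),\dots,\sigma(i+j)$ are at distance 2 from $u$, so by (1) they are adjacent to $v$. Hence $j\le R_i$. In the second case we similarly get $g+1-j\le L_{i+g+1}$.

One of these alternatives holds for every $j\in\{1,\dots,g\}$, so $R_i+L_{i+g+1}\ge g$. Summing over $i$ contradicts Claim 1. ∎

## 5. The size of routing tables

In this section tables may be arbitrary bit strings, and $G=G(n,1/2)$.

A *routing scheme* gives the vertices distinct labels, numbers the edges at each vertex $u$ by *ports* $1,\dots,\deg(u)$, and stores a table at each vertex. A *decoder* is a function that does not depend on $G$. It receives $n$, the label and table of $u$, and the label of a destination $w\ne u$, and it returns a port. The scheme is *correct* if this port always starts a shortest path from $u$ to $w$. The decoder is not told the labels of the neighbours.

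With labels $1,\dots,n$, this corresponds to the model $\mathrm{IB}\wedge\beta$ of [BHV99].

### 5.1. Upper bound

**Theorem 4.** *There is a polynomial-time decoder for which almost all graphs have a correct scheme with labels $1,\dots,n$ and at most $n/2+o(n)$ bits in every table. The scheme can be computed in polynomial time.*

As in [GP01], we give consecutive labels to the vertices of a clique. The saving comes from the following observation. If exactly one of two adjacent vertices is a neighbour of $u$, then one port serves both, and $u$ need not know which of them is the neighbour.

For even $s$, a perfect matching of an $s$-element set *splits* a subset $A$ if each of its pairs has exactly one element in $A$.

**Lemma 5.1.** *For even $s$, there is a family $\mathcal F$ of at most $s2^{s/2}$ perfect matchings of $\{1,\dots,s\}$ such that every subset of size $s/2$ is split by a member of $\mathcal F$. It can be computed in time $s^{O(s)}$.*

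*Proof.* Each matching splits $2^{s/2}$ subsets. By symmetry, each subset of size $s/2$ is split by a fraction $2^{s/2}/\binom s{s/2}\ge2^{-s/2}$ of all matchings. We may thus repeatedly choose a matching that splits at least a fraction $2^{-s/2}$ of the remaining subsets. After $s2^{s/2}$ steps, at most $2^se^{-s}<1$ subsets remain. ∎

*Proof of Theorem 4.* Put $s:=2\lfloor\sqrt{\log_2n}\rfloor$.

*Labels.* By Chernoff's bound and a union bound, whp every set $X$ of at least $n^{1/8}$ vertices spans at least $|X|^2/6$ edges. Such a set contains a vertex with at least $|X|/3$ neighbours in $X$. Since $3^s=n^{o(1)}$, repeatedly passing to such a neighbourhood finds an $s$-clique in any set of at least $n^{1/4}$ vertices.

Split $V$, independently of $G$, into $O(\sqrt n)$ groups of size $O(\sqrt n)$. In each group, remove $s$-cliques in this way until fewer than $n^{1/4}$ vertices remain. Label the cliques consecutively, and label the $O(n^{3/4})$ remaining vertices last. This procedure examines only pairs within a group.

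Fix $u$. Call one of the cliques $Q$ *typical* if it lies outside the group of $u$ and
$$\big||N(u)\cap Q|-s/2\big|\le s^{2/3}.$$
The edges between groups are independent of the choice of cliques. By Hoeffding's bound, each clique outside the group of $u$ fails to be typical, independently, with probability at most $2\exp(-2s^{1/3})\le(\ln n)^{-3}$. Chernoff's bound and a union bound show that whp, for every $u$, only $O(n/\log^3n)$ vertices lie outside typical cliques.

*Tables.* For each destination outside the typical cliques, $u$ stores its label and a correct port explicitly. This takes $o(n)$ bits. Together with the number of cliques, it also tells the decoder which cliques are typical.

For a typical clique $Q$, choose $A\subseteq Q$ of size $s/2$ differing from $N(u)\cap Q$ in at most $s^{2/3}$ elements. Identify $Q$ with $\{1,\dots,s\}$ in label order, and choose a matching in $\mathcal F$ that splits $A$. Call one of its pairs *mixed* if it contains exactly one neighbour of $u$. All but at most $s^{2/3}$ pairs are mixed.

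The table records the index of the matching and the list of non-mixed pairs. For each listed pair, it records whether the pair contains zero or two neighbours. These data fit into a record of fixed length $s/2+O(s^{2/3}\log s)$. There are at most $n/s$ records, so the table has at most $n/2+o(n)$ bits.

*Ports and decoding.* Go through the typical cliques and their pairs in order of their smallest labels. Give the next free port to the neighbour in each mixed pair. Give the next two ports, in label order, to each pair of two neighbours. The neighbours outside typical cliques receive the remaining ports. The decoder can compute $\mathcal F$ from $n$, and so it can recover the ports belonging to each pair from the table.

A destination in a mixed pair is sent to the port of that pair. A destination in a pair of two neighbours is sent to its own port. A destination in a pair without neighbours is sent to the port of the first mixed pair of its clique, which exists because $s^{2/3}<s/2$.

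Thus every neighbour in a typical clique is reached directly. Every non-neighbour in a typical clique is sent to a neighbour of $u$ in the same clique, which starts a shortest path. The scheme is therefore correct, and all steps take polynomial time. ∎

### 5.2. Lower bound

The construction is optimal at almost every vertex, even if the labels may be much longer.

**Theorem 5.** *Fix a decoder and a function $b=b(n)=o(n)$ with $b\ge\log_2n$. For almost all graphs, every correct scheme with labels of at most $b$ bits stores at least $n/2-o(n)$ bits at all but $o(n)$ vertices.*

*Proof.* Put $a:=\lceil\sqrt{bn}+n^{2/3}\rceil=o(n)$. Whp all degrees are at least $d_0:=n/2-n^{2/3}$. We bound the probability that this holds and that some correct scheme has a set $U$ of $a$ vertices with tables of at most $T$ bits.

There are at most $2^{(b+1)n}$ choices for the labels, $2^n$ choices for $U$, and $2^{(T+1)a}$ choices for the tables in $U$. Fix these choices. For each $u\in U$, the decoder then defines a function $f_u$ on $V\setminus\{u\}$.

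In a correct scheme, every value of $f_u$ is a port, and every neighbour of $u$ is sent to its own port. Hence $N(u)$ contains exactly one vertex from each nonempty fibre of $f_u$. In particular, the number $d$ of nonempty fibres is at least $d_0$.

The number of possibilities for $N(u)$ is at most the product of the fibre sizes. By the inequality of arithmetic and geometric means, this product is at most
$$(n/d)^d\le(n/d_0)^{d_0}=2^{n/2+O(a)}.$$
Here we used that $(n/x)^x$ is decreasing for $x\ge n/e$.

The neighbourhoods of the vertices in $U$ determine the status of at least $a(n-a)$ pairs. Each joint choice of these neighbourhoods therefore has probability at most $2^{-a(n-a)}$. Since $bn\le a^2$, the binary logarithm of the probability in question is at most
$$(b+2)n+(T+1)a+a\big(n/2+O(a)\big)-a(n-a)=a\big(T-n/2+O(a)\big).$$
For $T=\lfloor n/2-Ca\rfloor$ with a sufficiently large constant $C$, this tends to $-\infty$. So whp every correct scheme has fewer than $a$ tables of at most $n/2-Ca$ bits. ∎
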